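\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\real{\mathbb{R}}
\def\complex{\mathbb{C}}
\def\AAA{\mathcal{A}}
\def\JJ{\mathcal{J}}
\def\OO{\mathcal{O}}
\def\WW{\mathcal{W}}
\def\inter{\operatorname{int}}

\begin{document}

\title[The physical measure determines the map]
{The physical measure of a typical unimodal map determines the map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study mixing Collet-Eckmann $S$-unimodal maps $f$ whose critical orbit is
typical for the absolutely continuous invariant measure $\mu$. Up to
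renormalization, almost every quadratic map of the interval without an attracting
cycle is of this kind. We prove that the only $C^1$ maps preserving $\mu$ are the
iterates of $f$, so that the inverse Frobenius-Perron problem has an essentially
unique smooth solution. Uniqueness fails for Lipschitz maps. We also prove that a
bi-Lipschitz homeomorphism carrying one such measure to another is a conjugacy.
In the quadratic family, outside a null set of parameters, an arbitrarily small
piece of $\mu$, known only up to bi-Lipschitz distortion, determines the parameter.
The proofs recover the dynamics from the heights of the spikes of the invariant
density.
\end{abstract}

\maketitle

\section{Introduction}

The inverse Frobenius-Perron problem asks for the dynamics behind given
statistics. Suppose that a map $f$ has a physical measure $\mu$, and that we know
$\mu$ but not $f$. In other words, we know how a typical orbit is distributed, but
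not in which order its points are visited. One can ask which maps preserve $\mu$,
and in particular whether $f$ is essentially the only smooth one. One can also ask
what is still known about $f$ if $\mu$ is observed in an unknown coordinate, or
only in a small part of the phase space.

For smooth expanding circle maps there is no uniqueness. The invariant density is
smooth and positive, so a change of coordinate turns $\mu$ into Lebesgue measure,
which is preserved by an infinite-dimensional family of expanding maps.
Accordingly, much of the literature on the inverse problem is devoted to
constructing solutions (\cite{GT}, \cite{FB}, \cite{EM}). Uniqueness is obtained by
prescribing the shape of the map \cite{PSD}, or by observing the evolution of
nonstationary densities \cite{NC}. For example, an even unimodal map with a maximum
is recovered from the identity $\mu([f(x),\infty))=\mu([-|x|,|x|])$. This identity
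says nothing about other maps preserving $\mu$, and it is lost under a change of
coordinate.

Singular measures are more rigid. Levin and Przytycki \cite{LP} described the
rational maps which share a measure of maximal entropy (see also \cite{Ye}).
Dujardin, Favre and Gauthier \cite{DFG} and Ji and Xie \cite{JX1} studied the local
version of this question, where the two measures are related by a germ of a
biholomorphism. On the line, Hochman \cite{Ho} found strong restrictions on the
diffeomorphisms which relate $\times m$-invariant measures of intermediate
dimension. These works exploit the fine structure of a fractal measure at its
typical points. An absolutely continuous measure has no such structure. The closest
result we know in the absolutely continuous case is due to Huang and Wang
\cite{HW}, who proved a conjecture of Bertrand-Mathis by determining when two
$\beta$-transformations have the same Parry measure. There, both maps belong to one
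explicit family, and the density is a step function with jumps along the orbit
of $1$.

\medskip

We turn to smooth unimodal maps. Avila and Moreira (\cite{AM1}, \cite{AM2}) proved
that almost every map $Q_a(x)=x^2+a$, $a\in[-2,1/4]$, without an attracting cycle
is Collet-Eckmann, and that its critical orbit has the distribution and the Lyapunov
exponent of the absolutely continuous invariant measure. We call a mixing
$S$-unimodal map with these properties {\it typical.}

Our first result, Theorem~\ref{unique}, solves the smooth inverse problem for these
maps: {\it every $C^1$ map which preserves the physical measure of a typical map
$f$ is an iterate of $f$.} Nothing is assumed about the shape or the dynamics of
the competing map, which may have infinitely many critical points. The regularity
is sharp, since there is always a Lipschitz solution which is not an iterate.
Theorem~\ref{global} removes the dependence on the coordinate: a bi-Lipschitz
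homeomorphism between the physical measures of two typical maps conjugates the
maps. Theorem~\ref{local} is a real counterpart of the local results of \cite{DFG}
and \cite{JX1}: outside a null set of parameters, the absolutely continuous
invariant measures of two distinct quadratic maps have no bi-Lipschitz equivalent
pieces. We are not aware of an earlier result of any of these three kinds for
absolutely continuous measures of smooth interval maps.

\smallskip

Here are the main ingredients. The invariant density has inverse square root
singularities, or {\it spikes,} at the points $c_k=f^k(c)$ of the critical orbit
(Young \cite{Yo}, Ruelle \cite{Ru}, Baladi and Smania \cite{BS}). They form a dense
set, which is visible from $\mu$ but comes without the labels $k$. The height of the
spike at $c_k$ is proportional to $|Df^{k-1}(c_1)|^{-1/2}$. Its logarithm is thus a
Birkhoff sum, and can be used as a clock: for most $k$, any spike of comparable
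height has an index close to $k$. A smooth map $g$ which preserves $\mu$ therefore
moves most of the points $c_k$ by a bounded number of steps along the critical
orbit. By equidistribution, $g$ moves almost every point along its own orbit, and
we deduce that $g$ sends each periodic orbit into itself.

Three different arguments then conclude. For Theorem~\ref{unique}, we compare the
slow escape from a neutral fixed point with the short periods available for $f$.
For Theorem~\ref{global}, we use kneading theory. (The passage from equal orbits to
equal maps is reminiscent of Belinskaya's theorem \cite{Be}.) For
Theorem~\ref{local}, we obtain infinitely many relations between multipliers, and
we apply the dynamical Andr\'e-Oort theorem of Ghioca, Krieger, Nguyen and Ye
\cite{GKNY}. Postcritically finite parameters were used in a similar way by Ji and
Xie \cite{JX2} to study multiplier spectra.

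\medskip

The following questions are left open.

\smallskip

$\bullet$ Theorem~\ref{unique} does not extend to all Collet-Eckmann maps, since the
physical measure of $Q_{-2}$ is preserved by every Chebyshev polynomial. Is this the
only mixing exception in the quadratic family?

$\bullet$ What happens for multimodal maps? One must then rule out a matching
between the spikes of two different critical orbits.

$\bullet$ Can one describe all Lipschitz maps which preserve $\mu$?

\medskip

The paper is organized as follows. Section~\ref{formal} contains the definitions and
statements. In Section~\ref{spikes} we compute the heights of the spikes and compare
them. In Section~\ref{shifts} we pass from the critical orbit to almost every orbit,
and then to periodic orbits. Theorem~\ref{unique} is proved in
Section~\ref{proofunique}, and Theorems~\ref{global} and~\ref{local} in
Section~\ref{proofrigid}. The two appendices treat the Lipschitz example and
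renormalizable quadratic maps.

\section{Formal statement of the results}\label{formal}

\subsection{Collet-Eckmann maps with a typical critical orbit}

We call $f:[-1,1]\to[-1,1]$ {\it $S$-unimodal} if it is $C^4$ with negative
Schwarzian derivative, $f(\pm1)=-1$, $f'(-1)>1$, and its only critical point is
$c=0$, with $f''(c)<0$. We write $c_k=f^k(c)$, and we call $I=[c_2,c_1]$ the
{\it core.} The map is {\it Collet-Eckmann} if there is $\lambda_c>1$ with
$|Df^k(c_1)|\ge\lambda_c^k$ for all large $k$. It then has a unique absolutely
continuous invariant probability measure $\mu$. This measure is ergodic, and
$\chi=\int\log|f'|\,d\mu$ is positive (see \cite[Chapter V]{dMvS}).

\begin{definition}[Typical maps]\label{deftyp}
A Collet-Eckmann $S$-unimodal map $f$ is {\it typical} if
\begin{itemize}
\item[(i)] $f$ is topologically exact on its core: $f(I)=I$, and every nontrivial
interval $J\subset I$ satisfies $f^n(J)=I$ for some $n$;
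\item[(ii)] $\frac1n\sum_{k=1}^n\delta_{c_k}\to\mu$ weakly, and
$\frac1n\log|Df^n(c_1)|\to\chi$.
\end{itemize}
\end{definition}

\begin{remark}[Almost every chaotic quadratic map gives a typical map]\label{ae}
The parameters $a\in[-2,1/4]$ for which $Q_a(x)=x^2+a$ has no attracting cycle have
positive measure \cite{Ja}. For almost all of them, $Q_a$ is Collet-Eckmann
\cite{AM1} and satisfies (ii) for its absolutely continuous invariant measure
$\mu_a$ \cite{AM2}. We let $\AAA$ be the set of transcendental parameters with these
two properties.

If $a\in\AAA$, then $Q_a$ is finitely renormalizable. Let $p\ge1$ be the period of
the last renormalization and $K$ its core, on which $Q_a^p$ is topologically exact
\cite{dMvS}. The support of $\mu_a$ is the union of the intervals $K_i=Q_a^i(K)$,
$1\le i\le p$. They have disjoint interiors and distinct endpoints, so they are
disjoint. Each map $\pi_i=Q_a^{p-i}:K_i\to K$ is a diffeomorphism which carries
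$\mu_a|_{K_i}$ to $\mu_a|_K$. The critical orbit lies in $K$ exactly at the
multiples of $p$. Hence the last renormalization, affinely rescaled, is typical,
and its measure corresponds to $p\,\mu_a|_K$.
\end{remark}

For two measures, we write $\nu\asymp\nu'$ if $C^{-1}\nu'\le\nu\le C\nu'$ for some
$C\ge1$.

\subsection{Uniqueness in the inverse Frobenius-Perron problem}

\begin{theorem}[Uniqueness of the smooth solution]\label{unique}
Let $f$ be typical, and let $g:I\to\real$ be a $C^1$ map such that $g_*\mu=\mu$, or
merely $g_*\mu\asymp\mu$. Then $g=f^n$ on $I$ for some $n\ge0$.
\end{theorem}

The next two statements are proved in the appendices.

\begin{proposition}[Sharpness]\label{lip}
For every typical map $f$ there is a Lipschitz map $g:I\to I$ which preserves $\mu$
and is not an iterate of $f$.
\end{proposition}

\begin{corollary}\label{bands}
Let $a\in\AAA$, and let $g$ be a $C^1$ map on the support of $\mu_a$ which preserves
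$\mu_a$. Then each $g|_{K_i}$ is either an iterate of $Q_a$, or the inverse of one
of the diffeomorphisms $Q_a^{i-j}:K_j\to K_i$, $1\le j<i$.
\end{corollary}

\subsection{Global and local bi-Lipschitz rigidity}

Objects attached to a second map $\tilde f$ carry a tilde.

\begin{definition}[Windows and equivalences]
A {\it window} of $\mu$ is a nonempty interval which is relatively open in the
support of $\mu$. An {\it equivalence} from a window $U$ of $\mu$ to a window $V$ of
$\tilde\mu$ is a bi-Lipschitz homeomorphism $h:U\to V$ such that
$h_*(\mu|_U)\asymp\tilde\mu|_V$.
\end{definition}

\begin{theorem}[Global rigidity]\label{global}
If $f$ and $\tilde f$ are typical, then every equivalence $h:I\to\tilde I$ satisfies
$h\circ f=\tilde f\circ h$.
\end{theorem}

Conversely, a bi-Lipschitz conjugacy carries $\mu$ to $\tilde\mu$, by uniqueness of
these measures. It also preserves the multipliers of periodic orbits; see Martens
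and de Melo \cite{MdM} for the smoothness of such conjugacies.

\begin{theorem}[Local rigidity in the quadratic family]\label{local}
Let $a,b\in\AAA$. If there is an equivalence from some window of $\mu_a$ to some
window of $\mu_b$, then $a=b$.
\end{theorem}

\section{The spikes and their heights}\label{spikes}

From now on $f$ is typical. Unless stated otherwise, we view it as a map of $I$, and
preimages are taken in $I$. We write $|E|$ for the Lebesgue measure of $E$, and
$\OO(x)=\{f^n(x)\mid n\ge0\}$. The letter $C$ denotes constants which may change
from line to line. Put
$$
L_k=\log|Df^{k-1}(c_1)|\, ,\qquad k\ge1\, .
$$
By (i), the point $c$ is interior to $I$. By (ii), the measure $\mu$ is carried by
$I$, the points $c_k$, $k\ge0$, are distinct, and $L_k/k\to\chi$. In particular
$L_{k+1}-L_k=o(k)$, that is,
\begin{equation}\label{subexp}
\log|c_k-c|=o(k)\, .
\end{equation}

\subsection{Known properties of Collet-Eckmann maps}

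We use three results from the literature.

\smallskip
{\it The density.} Consider an $S$-unimodal Collet-Eckmann map with infinite
critical orbit, such that $|c_k-c|\ge e^{-\gamma k}$ for some
$0<\gamma<(\log\lambda_c)/14$ and all large $k$. By
\cite[Proposition 2.7 and Lemma 4.1]{BS}, which refine \cite{Yo}, there are a
continuous function $\psi\ge0$, not identically zero, and a summable sequence
$b_k\ge0$, such that the density $\rho$ of $\mu$ satisfies, almost everywhere,
\begin{equation}\label{density}
\psi(x)\le\rho(x)\le\psi(x)+\sum_{k\ge1}\frac{b_k}{\sqrt{|x-c_k|}}\, .
\end{equation}
This applies to typical maps, by \eqref{subexp}.

\smallskip
{\it Expansion away from $c$} (Misiurewicz, Ma\~n\'e, see
\cite[Chapter III]{dMvS}). For each $\delta>0$ there are $C$ and $\sigma>1$ such that
\begin{equation}\label{mane}
|Df^n(x)|\ge C^{-1}\sigma^n\quad\text{if }|f^i(x)-c|\ge\delta\text{ for }0\le i<n\, .
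\end{equation}
In particular, all cycles are repelling.

\smallskip
{\it Exponential shrinking of components} (\cite{NS}, \cite{RL}). There are
$\delta>0$, $C$ and $\sigma>1$ such that, for every interval $J\subset I$,
\begin{equation}\label{esc}
|f^n(J)|\le\delta\quad\Longrightarrow\quad|J|\le C\sigma^{-n}\, .
\end{equation}

\begin{lemma}\label{basic}
There are $C$ and $C_0$ such that every nontrivial closed interval $J\subset I$
satisfies
\begin{equation}\label{holder}
C^{-1}|J|\le\mu(J)\le C|J|^{1/2}\, ,
\end{equation}
and
\begin{equation}\label{cover}
f^n(J)=I\quad\text{for all }n\ge C_0\log(4/|J|)\, .
\end{equation}
For these $n$, the interval $J$ contains a fixed point of $f^n$.
\end{lemma}

\begin{proof}
The upper bound in \eqref{holder} follows by integrating \eqref{density}. By
\eqref{density} again, $\rho\ge\kappa>0$ on some interval. An iterate $f^n$ maps this
interval onto $I$, so invariance gives $\rho\ge\kappa/\max|Df^n|$ on $I$.

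By exactness and compactness, one fixed iterate maps every interval of length at
least $\delta$ onto $I$. Together with \eqref{esc}, this gives \eqref{cover}. The
last claim follows from $f^n(J)\supset J$.
\end{proof}

Thus $\mu$ and Lebesgue measure have the same null sets in $I$. The critical orbit
is dense in $I$, and so is the set of periodic points.

\subsection{The height function $\Theta$}

For a measure $\nu$ on $\real$, set
$$
\Theta_\nu(y)=\limsup_{r\to0}\frac{\nu(B(y,r))}{\sqrt r}\, ,
$$
and write $\Theta=\Theta_\mu$.

\begin{lemma}[Heights of the spikes]\label{height}
We have $\Theta(y)=0$ unless $y=c_k$ for some $k\ge1$. Moreover
$0<\Theta(c_1)<\infty$, and
$$
\Theta(c_k)=\Theta(c_1)\,e^{-L_k/2}\, ,\qquad k\ge1\, .
$$
\end{lemma}

\begin{proof}
The quantity $r^{-1/2}\int_{B(y,r)}|x-c_k|^{-1/2}\,dx$ is at most $4$, and it tends
to zero with $r$ if $y\ne c_k$. By \eqref{density} and dominated convergence,
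$\Theta$ is finite, and it vanishes outside $\{c_k\mid k\ge1\}$.

The preimage of $B(c_1,r)$ contains an interval of length $C^{-1}\sqrt r$ around $c$.
Hence $\Theta(c_1)>0$, by invariance and \eqref{holder}.

Let $k\ge1$. Besides $c_k$, the point $c_{k+1}$ has at most one preimage. Since the
$c_j$ are distinct, this other preimage is not on the orbit of $c$. It therefore
contributes $o(\sqrt r)$ to $\mu(f^{-1}B(c_{k+1},r))$. The component of
$f^{-1}B(c_{k+1},r)$ containing $c_k$ lies between two balls of $I$ centered at
$c_k$, with radii $(1+o(1))r/|f'(c_k)|$. So
$\Theta(c_{k+1})=\Theta(c_k)|f'(c_k)|^{-1/2}$.
\end{proof}

\subsection{Spikes of comparable heights have nearby indices}

The sequence $L_k$ has arbitrarily deep drops, caused by close returns to $c$. The
next lemma shows that they affect few indices.

\begin{lemma}\label{clock}
For all $M$ and $\epsilon>0$ there is $N$ such that the set
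$$
\{j\ge1\mid\text{there is $k\ge1$ with }|L_k-L_j|\le M\text{ and }|k-j|>N\}
$$
has upper density at most $\epsilon$.
\end{lemma}

\begin{proof}
Let $\eta>0$, $\varphi=\log|f'|$, and $\varphi_R=\max(\varphi,-R)$. Choose $R$ with
$\int(\varphi_R-\varphi)\,d\mu<\eta$. By the ergodic theorem, we may then choose
$\ell$ so that the continuous function
$A=\frac1\ell\sum_{i=0}^{\ell-1}\varphi_R\circ f^i$ satisfies
$\int|A-\chi|\,d\mu<2\eta$. We have $\varphi_R-A=u-u\circ f$ with $u$ continuous.
Hence
$$
\varphi=\chi+u-u\circ f+e\, ,\qquad e=(\varphi-\varphi_R)+(A-\chi)\, .
$$
By (ii), the averages of $\varphi$, $\varphi_R$ and $|A-\chi|$ along the critical
orbit converge to their integrals. Since $|e|\le\varphi_R-\varphi+|A-\chi|$, we get
\begin{equation}\label{small}
\limsup_{n\to\infty}\frac1n\sum_{i=1}^n|e(c_i)|\le3\eta\, .
\end{equation}

Take an integer $N\ge2(M+2\sup|u|)/\chi$. Let $j\le n$ belong to the set in the
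statement, let $k$ be a corresponding index, and let $T$ be the set of integers
between $j$ and $k$, both included. If $n$ is large then $k\le2n$, because
$L_i/i\to\chi>0$. Summing the decomposition of $\varphi$ between $j$ and $k$, we find
$$
\sum_{i\in T}|e(c_i)|\ge\chi|k-j|-M-2\sup|u|\ge\frac\chi2|k-j|\ge\frac\chi4\,\#T\, .
$$
From these intervals $T$, extract a subfamily with the same union which covers no
integer more than twice. The number of indices $j\le n$ in our set is then at most
$\frac8\chi\sum_{i\le2n}|e(c_i)|$. By \eqref{small}, the upper density is at most
$48\eta/\chi$.
\end{proof}

\section{Maps which shift the critical orbit}\label{shifts}

\begin{definition}
Let $W$ be relatively open in $I$. A continuous map $g:W\to I$ {\it shifts the
critical orbit} of $f$ if for every $\epsilon>0$ there is $N$ such that the set
\begin{equation}\label{badk}
\bigl\{k\ge1\mid c_k\in W\text{ and }g(c_k)\notin\{c_j\mid j\ge1,\ |j-k|\le N\}\bigr\}
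\end{equation}
has upper density at most $\epsilon$.
\end{definition}

\subsection{Smooth measure-preserving maps and equivalences}

\begin{lemma}\label{shiftC1}
If $g:I\to\real$ is $C^1$ and $g_*\mu\asymp\mu$, then $g(I)=I$ and $g$ shifts the
critical orbit.
\end{lemma}

\begin{proof}
The support of $g_*\mu$ is $g(I)$, so $g(I)=I$. Fix $\epsilon>0$. The critical values
of $g$ form a compact null set, by Sard's theorem. Let $F$ be a closed neighbourhood
of this set with $\mu(F)<\epsilon/2$. By (ii), the indices $j$ with $c_j\in F$ have
upper density less than $\epsilon/2$.

The set $g^{-1}(I\setminus F)$ stays at a positive distance from the critical points
of $g$, and $|g'|\ge\kappa>0$ on it. Between two preimages of a point there is a
critical point. So there is $d$ such that each $y\in I\setminus F$ has at most $d$
preimages $x_i$. For small $r$, with $\Lambda=\max|g'|$,
$$
\bigcup_i I\cap B(x_i,r/\Lambda)\subset g^{-1}(B(y,r))\subset\bigcup_iB(x_i,2r/\kappa)\, .
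$$
As $\Theta_{g_*\mu}$ and $\Theta$ are comparable, there is $C$, independent of
$y\in I\setminus F$, with
$$
C^{-1}\max_i\Theta(x_i)\le\Theta(y)\le C\max_i\Theta(x_i)\, .
$$
By Lemma~\ref{height}, there is thus $M$ such that each $c_j\notin F$, $j\ge1$, has a
$g$-preimage $c_{k(j)}$ with $|L_{k(j)}-L_j|\le M$. By Lemma~\ref{clock}, there is $N$
such that $|k(j)-j|\le N$ for a set of $j$ of lower density at least $1-\epsilon$.
The map $j\mapsto k(j)$ is injective. Hence the corresponding indices $k(j)$ also have
lower density at least $1-\epsilon$, and none of them belongs to \eqref{badk}.
\end{proof}

\begin{lemma}\label{shiftequiv}
Let $f$ and $\tilde f$ be typical, let $h:U\to V$ be an equivalence, and let $n\ge1$.
Then the Lipschitz map $g=h^{-1}\circ\tilde f^n\circ h$, defined on
$W=h^{-1}(V\cap\tilde f^{-n}(V))$, shifts the critical orbit of $f$.
\end{lemma}

\begin{proof}
We have $C^{-1}\Theta\le\tilde\Theta\circ h\le C\Theta$ on $U$. Let $c_k\in W$,
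$k\ge1$. By Lemma~\ref{height}, the point $h(c_k)$ is a spike of $\tilde\mu$, and
applying $\tilde f^n$ multiplies its height by $|D\tilde f^n(h(c_k))|^{-1/2}$.
Therefore $g(c_k)=c_j$ for some $j\ge1$, and
$$
|L_j-L_k|\le C+\bigl|\log|D\tilde f^n(h(c_k))|\bigr|\, .
$$
The right-hand side is bounded if $c_k$ avoids finitely many closed intervals, whose
total length can be taken arbitrarily small. By (ii) and \eqref{holder}, the visits
to these intervals have arbitrarily small upper density. We conclude with
Lemma~\ref{clock}.
\end{proof}

\subsection{From the critical orbit to almost every orbit}

By exactness, we can fix $m\ge1$ such that $f^m$ maps each of two disjoint intervals
onto $I$. Every point then has at least two preimages under $f^m$. This will prevent
a map from shifting backwards by more than $m$ steps.

\begin{proposition}\label{aeorbit}
If $g:W\to I$ shifts the critical orbit, then $g(f^m(z))\in\OO(z)$ for almost every
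$z\in f^{-m}(W)$.
\end{proposition}

\begin{proof}
Let $Z$ be the set of points $z\in f^{-m}(W)$ with infinite orbit such that
$g(f^m(z))\notin\OO(z)$. Almost every orbit is infinite, so we must show that $Z$ is
null.

Let $B$ be the set of points $y\in W$ with infinite orbit such that $f^\ell(g(y))=y$
for some $\ell>m$. This $\ell$ is unique, since $y$ is not periodic. Thus
$s(y)=f^{\ell-m}(g(y))$ is a well-defined preimage of $y$ under $f^m$. Put
$$
Z_0=\{z\in f^{-m}(B)\mid z=s(f^m(z))\}\, .
$$

We first show that $Z\setminus Z_0$ is null. Given $\epsilon>0$, take $N\ge m$ as in
\eqref{badk}. The set
$$
D=\bigl\{x\in f^{-N}(W)\mid g(f^N(x))\notin\{x,f(x),\dots,f^{2N}(x)\}\bigr\}
$$
is relatively open in $I$. For $k>N$, we have $c_{k-N}\in D$ exactly when $k$ belongs
to \eqref{badk}. So $\mu(D)\le\epsilon$, by (ii). Suppose that $x\notin D$ and that
$z=f^{N-m}(x)$ lies in $Z$. Put $y=f^N(x)$. Then $g(y)=f^i(x)$ for some $i\ge0$, and
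$i<N-m$ because $z\in Z$. It follows that $y\in B$, with $\ell=N-i$, and that
$s(y)=z$. So $z\in Z_0$. We have shown that $f^{-(N-m)}(Z\setminus Z_0)\subset D$. By
invariance, $\mu(Z\setminus Z_0)\le\epsilon$, and $\epsilon$ is arbitrary.

Now let $y\in B$, and choose $z\in f^{-m}(y)$ different from $s(y)$. An identity
$g(y)=f^i(z)$ would give $f^{\ell+i}(z)=f^m(z)$, which is impossible since $\ell>m$
and the orbit of $z$ is infinite. So $z\in Z\setminus Z_0$. Hence
$B\subset f^m(Z\setminus Z_0)$ is null, and so is $Z_0\subset f^{-m}(B)$.
\end{proof}

\subsection{From almost every orbit to periodic orbits}

We say that a point $x$ {\it stays away from $c$} if $c$ is not in the closure of
$\OO(x)$. This holds for periodic points. Such a point $x$ is interior to $I$, since
the endpoints of $I$ have dense orbits.

\begin{lemma}\label{away}
Assume that $x$ stays away from $c$. Let $G$ be a Lipschitz map on a neighbourhood of
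$x$, with $G(y)\in\OO(y)$ for almost every $y$. Then there is $n\ge0$ such that
$G(x)=f^n(x)$ and $G$ has right derivative $Df^n(x)$ at $x$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a Lipschitz constant for $G$, and put $E_n=\{G=f^n\}$. At almost
every $y\in E_n$ we have $G'(y)=Df^n(y)$, and thus $|Df^n(y)|\le\Lambda$.

Choose $\delta>0$ with $|f^i(x)-c|\ge2\delta$ for all $i\ge0$. Take $C$ and $\sigma$
from \eqref{mane}, and $N$ with $C^{-1}\sigma^N>\Lambda$. We claim that $x$ is a
Lebesgue density point of $E_0\cup\dots\cup E_N$.

For small $r$, let $T=T(r)$ be the first time at which $|f^T(B(x,r))|\ge\delta$. Then
$T\to\infty$ as $r\to0$. For $i<T$, the interval $f^i(B(x,r))$ is at distance at least
$\delta$ from $c$. So $|Df^n|\ge C^{-1}\sigma^n$ on $B(x,r)$ for $n\le T$. By
\eqref{mane}, the lengths of these intervals also have a bounded sum, so that the
distortion of $f^T$ on $B(x,r)$ is bounded independently of $r$. Suppose that
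$y\in B(x,r)$ satisfies $|Df^n(y)|\le\Lambda$ for some $n>N$. Then $n>T$, and $f^T(y)$
belongs to
$$
\Bigl\{z\in I\mid\inf_{i\ge0}|Df^i(z)|\le C\Lambda\sigma^{-T}\Bigr\}\, .
$$
Since $\chi>0$, the infimum is positive almost everywhere, and the measure of this set
tends to zero as $T\to\infty$. By bounded distortion, such points $y$ have measure
$o(r)$. This proves the claim.

The sets $E_n$ are closed. Hence $x$ is a density point of the union of those $E_n$,
$n\le N$, which contain $x$. For $y>x$, choose $y'$ in this union with
$|y'-y|=o(y-x)$. As $G$ is Lipschitz, the quotient $(G(y)-G(x))/(y-x)$ is within
$o(1)$ of the finite set $\{Df^n(x)\mid n\le N,\ x\in E_n\}$. The quotient is
continuous in $y>x$, so it converges to one element of this set.
\end{proof}

\begin{corollary}\label{periodic}
Let $g:W\to I$ be a Lipschitz map which shifts the critical orbit, and let $y\in W$.
\begin{itemize}
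\item[(a)] If $y$ is periodic, then $g(y)\in\OO(y)$.
\item[(b)] If $y$ stays away from $c$ and $g(y)=y$, then $g$ has a one-sided
derivative $\nu$ at $y$ with the following property: either $|\nu|\le1$, or there is
$\ell\ge1$ with $f^\ell(y)=y$ and $\nu=Df^\ell(y)$.
\end{itemize}
\end{corollary}

\begin{proof}
Choose $z$ with $f^m(z)=y$, and in case (a) choose it on the cycle of $y$. The orbit of
$z$ is not dense, so it does not contain $c$. Hence $z$ stays away from $c$, and $f^m$
is a local diffeomorphism at $z$. By Proposition~\ref{aeorbit}, Lemma~\ref{away} applies
to $G=g\circ f^m$ at $z$. We get $g(y)=f^n(z)$, which proves (a), and a one-sided
derivative $\nu=Df^n(z)/Df^m(z)$ of $g$ at $y$.

In case (b), $f^n(z)=f^m(z)=y$, so $f^{|n-m|}(y)=y$. If $n>m$, then
$\nu=Df^{n-m}(y)$. If $n\le m$, then $|\nu|=|Df^{m-n}(y)|^{-1}\le1$.
\end{proof}

\section{Proof of Theorem \ref{unique}: Uniqueness of the smooth solution}
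\label{proofunique}

Let $g$ be as in Theorem~\ref{unique}, and put $G=g\circ f^m$. By Lemma~\ref{shiftC1}
and Proposition~\ref{aeorbit}, the closed sets $E_n=\{G=f^n\}$, $n\ge0$, cover almost
all of $I$. We shall show that one of them is equal to $I$. Step~1 is a unique
continuation property, and it is where the $C^1$ hypothesis is essential. Step~2 bounds
the iterates which can occur, and Step~3 glues the pieces together.

A {\it lap} of $f^n$ is the closure of a component of $\inter I\setminus\{Df^n=0\}$.
Each endpoint of a lap is $c_1$, $c_2$, or an iterated preimage of $c$. In particular,
its orbit is infinite.

\medskip
{\bf Step 1: Neutral fixed points.}

{\it Let $h$ be a $C^1$ map on an open interval $V\subset I$, with $h(x)\in\OO(x)$ for
every periodic point $x\in V$. If $h(y)=y$ and $h'(y)=1$ for some $y\in V$, then $h$ is
the identity.}

The set of such points $y$ is closed in $V$, so it suffices to show that $h$ is the
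identity near each of them. Let $\epsilon=1/(2C_0)$, and choose $\delta$ with
$B(y,\delta)\subset V$ and $0<h'<e^\epsilon$ on $B(y,\delta)$. Let $r$ be small. By
Lemma~\ref{basic}, the interval $[y+r/2,y+r]$ contains a periodic point $x_+$ of period
$q\le C_0\log(8/r)+1$. By induction on $i\le q$,
$$
|h^i(x_+)-y|\le e^{\epsilon i}r\le e^\epsilon\sqrt{8r}<\delta\, .
$$
The $q+1$ points $x_+,h(x_+),\dots,h^q(x_+)$ all lie in $\OO(x_+)$, so two of them
coincide. Since $h$ is strictly increasing on $B(y,\delta)$, this forces $h(x_+)=x_+$.
In the same way we find a fixed point $x_-\in[y-r,y-r/2]$.

Now $h$ is an increasing homeomorphism of $[x_-,x_+]$. For every cycle $O$, it maps the
finite set $O\cap[x_-,x_+]$ into itself, and therefore fixes it pointwise. Periodic
points are dense, so $h$ is the identity on $[x_-,x_+]$.

\medskip
{\bf Step 2: High iterates are steep on each lap.}

{\it The minimum of $|f^n(J)|/|J|$ over the laps $J$ of $f^n$ tends to infinity with
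$n$.}

Let $n\ge1$ and let $J$ be a lap of $f^n$. Since $f$ is monotone on $f^{n-1}(J)$, this
interval is not $I$. By \eqref{cover}, $|J|\le4e^{-(n-1)/C_0}$.

Let $j<n$ be the last time at which an endpoint of $J$ is mapped to $c$. The other
endpoint is $c_1$, $c_2$, or is mapped to $c$ at an earlier time. So $f^j(J)$ has
endpoints $c$ and $c_k$, for some $1\le k\le n+1$. By \eqref{holder} and invariance,
$$
|c_k-c|\le C\mu(f^j(J))\le C\mu(f^n(J))\le C|f^n(J)|^{1/2}\, .
$$
Thus $|f^n(J)|\ge e^{-o(n)}$, uniformly in $J$, by \eqref{subexp}. The claim follows.

\medskip
{\bf Step 3: Gluing.}

Let $\JJ$ be the set of pairs $(J,n)$ such that $J$ is a lap of $f^n$ and $G=f^n$ on
$J$. Since $G$ is Lipschitz, $\JJ$ is finite, by Step~2. We claim that its laps cover
$I$.

If not, remove these laps from $\inter I$, and let $W$ be a component of what remains.
Let $n$ be the smallest integer with $|E_n\cap W|>0$. Choose a lap $J$ of $f^n$ such
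that the open interval $W'=W\cap\inter J$ meets $E_n$ in positive measure. The map
$$
h=G\circ(f^n|_{W'})^{-1}
$$
is $C^1$ on $V=f^n(W')$. By minimality of $n$, we have $h(y)\in\OO(y)$ for almost every
$y\in V$. By Lemma~\ref{away}, the same holds at every periodic point of $V$. The fixed
points of $h$ have positive measure, and $h'=1$ at any of their accumulation points in
$V$. By Step~1, $G=f^n$ on the closure of $W'$.

Suppose that an endpoint $x$ of $W$ lies in $\inter J$. Then $x$ is an endpoint of $J'$
for some $(J',n')\in\JJ$. As $x$ is interior to $I$, we have $Df^{n'}(x)=0$. Moreover
$f^{n'}(x)=G(x)=f^n(x)$ and the orbit of $x$ is infinite, so $n'=n$. This contradicts
$x\in\inter J$. Hence $W'=\inter J$, and $(J,n)\in\JJ$, contrary to the choice of $W$.
The claim is proved.

If two pairs in $\JJ$ have intersecting laps, the intersection contains an endpoint of
one of the laps. Its orbit is infinite, so the two exponents agree. Since $I$ is
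connected, $g\circ f^m=f^n$ on $I$ for a single $n$. Recall that $f(I)=I$. If $n<m$, we
would get $g\circ f^{m-n}=\mathrm{id}$, whereas $f$ is not injective. So $n\ge m$ and
$g=f^{n-m}$. This proves Theorem~\ref{unique}.\qed

\section{Proof of bi-Lipschitz rigidity}\label{proofrigid}

\subsection{Proof of Theorem \ref{global}: The cycles determine the map}

Let $h:I\to\tilde I$ be an equivalence, and let $O$ be a cycle of $f$. By
Lemma~\ref{shiftequiv} and Corollary~\ref{periodic}(a), the map $\tilde f$ sends the
finite set $h(O)$ into itself. So $h(O)$ contains a cycle $\tilde O$ of $\tilde f$. By
symmetry, $f$ sends $h^{-1}(\tilde O)\subset O$ into itself, and thus $h(O)=\tilde O$.
The same argument applies to $h^{-1}$. Hence $O\mapsto h(O)$ is a period-preserving
bijection between the cycles of $f$ and those of $\tilde f$.

We next show that $h$ is increasing. A fixed point $x\in[c_2,c]$ would satisfy $x>c_2$
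and $f([c_2,x])\subset[c_2,x]$, contradicting exactness. So $f$ has exactly one fixed
point $\alpha$ in $I$, and $\alpha>c$. Likewise for $\tilde f$, and
$h(\alpha)=\tilde\alpha$. Applying Lemma~\ref{basic} to an interval not containing
$\alpha$, we find a cycle $O$ of odd period greater than one. Points to the right of
$\alpha$ are mapped to the left of $\alpha$, so the majority of $O$ lies to the left of
$\alpha$. For the same reason, the majority of $h(O)$ lies to the left of
$\tilde\alpha$. Therefore $h$ is increasing.

Finally we use kneading theory \cite[Part II]{CE}. Give each point whose orbit avoids
$c$ its itinerary in $\{L,R\}^{\mathbb N}$, and let $\prec$ be the usual
parity-lexicographic order. By exactness, the itinerary is strictly increasing on $I$.
For $n\ge2$, let $\WW_n$ be the finite set of sequences of least period $n$ which are
maximal among their shifts. This ordered set does not depend on the map. To a cycle $O$
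of period $n$, associate the itinerary $w(O)\in\WW_n$ of its largest point. It precedes
the itinerary of $c_1$. Conversely, every $w\in\WW_n$ which precedes the itinerary of
$c_1$ is the itinerary of a point $x\in[-1,1]$, by the admissibility criterion. As $w$
begins with $R$, the point $f^n(x)$ lies in $(c,c_1]\subset I$, and it has itinerary
$w$. By strict monotonicity, it is the largest point of a cycle of period $n$.

Thus, if the cycles of period $n$ are listed in the order of their largest points, the
$i$-th cycle corresponds to the $i$-th element of $\WW_n$. The same is true for
$\tilde f$, and $h$ respects the two lists. So $w(h(O))=w(O)$. The order of the shifts
of $w(O)$ determines how the map permutes the ordered set $O$. Hence
$h\circ f=\tilde f\circ h$ on every cycle, and on all of $I$ by density.\qed

\subsection{Equivalent windows give related multipliers}

\begin{proposition}\label{mult}
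Let $f$ and $\tilde f$ be typical, and let $h:U\to V$ be an equivalence. If a cycle $O$
of $f$ meets $U$ and has multiplier $\lambda$, then there are $y\in V$ and $\ell\ge1$
with
$$
\tilde f^\ell(y)=y\, ,\qquad D\tilde f^\ell(y)=\lambda^2\, .
$$
\end{proposition}

\begin{proof}
Let $Y=h(O\cap U)$. By Lemma~\ref{shiftequiv} and Corollary~\ref{periodic}(a), whenever
a point of $Y$ returns to $V$ under $\tilde f$, it lands in $Y$. As $Y$ is finite, it
contains a point $y$ which is either periodic or never returns to $V$. The orbit of
$\tilde c$ is dense, so some iterate of $\tilde f$ maps a neighbourhood of $\tilde c$
into $V$. In both cases, therefore, $y$ stays away from $\tilde c$.

Let $q$ be the period of $O$, and put $g=h\circ f^{2q}\circ h^{-1}$. Then $g(y)=y$. By
Lemma~\ref{shiftequiv}, with the roles of the maps exchanged, $g$ shifts the critical
orbit of $\tilde f$. Let $\nu$ be the one-sided derivative at $y$ given by
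Corollary~\ref{periodic}(b).

Near $y$, the map $g$ is increasing, and it is bi-Lipschitz conjugate to $f^{2q}$ near a
fixed point of multiplier $\lambda^2>1$. Take a backward orbit $y_i\to y$ of $g$ on the
side where $\nu$ is defined. The conjugacy gives $|y_i-y|^{1/i}\to\lambda^{-2}$, while
$(y_{i-1}-y)/(y_i-y)\to\nu$. So $\nu=\lambda^2>1$, and the second alternative of
Corollary~\ref{periodic}(b) holds.
\end{proof}

\subsection{Proof of Theorem \ref{local}: From multipliers to parameters}

We use the quadratic case of the main theorem of \cite{GKNY}. {\it Let
$\Gamma\subset\complex^2$ be an irreducible algebraic curve which contains infinitely
many points $(s,t)$ such that $Q_s$ and $Q_t$ are both postcritically finite. Then
$\Gamma$ is the diagonal, or one of the two coordinates is constant on $\Gamma$ and
equal to a postcritically finite parameter.}

Let $a$ and $b$ be as in Theorem~\ref{local}. Composing the given equivalence with the
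diffeomorphisms $\pi_i$ of Remark~\ref{ae}, we get an equivalence between windows of
the last renormalizations of $Q_a$ and $Q_b$, which are typical. A window contains
infinitely many periodic points, and only finitely many of each period. By
Proposition~\ref{mult}, there are therefore arbitrarily large $n$ for which we can find
a point $x$ of least period $n$ under $Q_a$, a point $y$, and $\ell\ge1$, such that
$(s,t,z,w)=(a,b,x,y)$ solves
\begin{equation}\label{system}
Q_s^n(z)=z\, ,\qquad Q_t^\ell(w)=w\, ,\qquad DQ_t^\ell(w)=\bigl(DQ_s^n(z)\bigr)^2\, .
\end{equation}

Fix such an $n$. Let $X\subset\complex^4$ be the smallest algebraic set defined over
$\overline{\mathbb Q}$ which contains $(a,b,x,y)$. It is irreducible, and
\eqref{system} holds on it. We claim that the function $\Lambda=DQ_s^n(z)$ is proper on
$X$. Indeed, a periodic point $\zeta$ of $Q_s$ satisfies $|\zeta|\le1+\sqrt{|s|}$, since
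larger points escape. Consequently
$$
|\zeta|^2=|Q_s(\zeta)-s|\ge|s|-1-\sqrt{|s|}\, .
$$
A bound on $\Lambda$ thus gives a bound on $s$, and then on $z$. By \eqref{system}, it
gives bounds on $t$ and $w$ in the same way. This proves the claim.

The fibres of $\Lambda$ are compact affine algebraic sets, so they are finite, and
$\dim X\le1$. Since $a$ is transcendental, $X$ is a curve. The image of $\Lambda$ is
closed and has finite complement, so $\Lambda$ vanishes at some point
$(s_0,t_0,z_0,w_0)$ of $X$. By \eqref{system}, the critical point is periodic both for
$Q_{s_0}$ and for $Q_{t_0}$.

Let $n'$ be the least period of $z_0$, which is also that of the critical point of
$Q_{s_0}$. It divides $n$. As the multiplier is zero, the implicit function theorem shows
that the equations $Q_s^{n'}(z)=z$ and $Q_s^n(z)=z$ have the same solutions near
$(s_0,z_0)$. So $Q_s^{n'}(z)=z$ on a nonempty open subset of $X$, and hence on all of
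$X$. Since $x$ has least period $n$, we get $n'=n$.

Now let $\Gamma\subset\complex^2$ be the smallest algebraic set defined over
$\overline{\mathbb Q}$ which contains $(a,b)$. It does not depend on $n$. It is the
Zariski closure of the projection of $X$, and $a$ is transcendental, so it is an
irreducible curve. It contains the points $(s_0,t_0)$ found above, which are distinct for
distinct $n$. Postcritically finite parameters are algebraic, whereas $a$ and $b$ are
not. By \cite{GKNY}, the curve $\Gamma$ is the diagonal, that is, $a=b$.\qed

\appendix

\section{A Lipschitz solution: Proof of Proposition \ref{lip}}

Let $\alpha>c$ be the fixed point of $f$ in $I$. Put $A=(\alpha,c_1]$ and
$A'=f^{-1}(A)$. These sets are disjoint, since $f(A)$ lies to the left of $\alpha$. Let
$A''=I\setminus(A\cup A')$, and define
$$
g=\mathrm{id}\ \text{ on }A\, ,\qquad g=f^2\ \text{ on }A'\, ,\qquad g=f\ \text{ on }A''\, .
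$$
The three formulas agree at $\alpha$, and the last two agree at the other preimage of
$\alpha$. So $g$ is continuous and piecewise smooth, hence Lipschitz. Since
$f_*(\mu|_{A'})=\mu|_A$,
$$
g_*\mu=\mu|_A+f^2_*(\mu|_{A'})+f_*(\mu|_{A''})
=f_*(\mu|_{A'})+f_*(\mu|_A)+f_*(\mu|_{A''})=\mu\, .
$$
By exactness, no $f^n$ with $n\ge1$ is the identity on an interval. Looking at $A$ and
at $A'$, we see that $g$ is not an iterate of $f$.\qed

\section{Renormalizable maps: Proof of Corollary \ref{bands}}

The map $g$ sends each $K_i$ into some $K_j$. All these intervals have measure $1/p$, so
$i\mapsto j$ is a permutation, and $g$ carries $\mu_a|_{K_i}$ to $\mu_a|_{K_j}$. Thus
$\pi_j\circ g\circ\pi_i^{-1}$ is a $C^1$ map of $K$ which preserves $\mu_a|_K$. By
Theorem~\ref{unique}, it equals $Q_a^{pn}$ for some $n\ge0$. If $pn+j-i\ge0$, this gives
$g=Q_a^{pn+j-i}$ on $K_i$. Otherwise $n=0$ and $j<i$, and
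$g|_{K_i}=\pi_j^{-1}\circ\pi_i$ is the inverse of $Q_a^{i-j}:K_j\to K_i$.\qed

\end{document}
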